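\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{M\"obius cross energy and nonlinear linking forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Gauss linking formula, the M\"obius cross energy $E$ of two disjoint
closed curves is at least $4\pi$ times their linking number. The Hopf link
shows that the constant cannot exceed $2\pi^2$. We prove that $4\pi$ is not
optimal: every link satisfies $E \ge 13.38\,|\lk|$. No pointwise bound on a
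linking formula with a fixed kernel can give a constant above $4\pi$. Instead,
we correct the Gauss form by a gradient that depends nonlinearly on one of the
curves.

We do not reach the constant $2\pi^2$ in general. We obtain it when one
component lies on a round sphere. We also prove the analogous sharp inequality,
for all links in $S^3$, when the exponent $2$ in the energy is replaced by
$\pi$.
\end{abstract}

\section{Introduction}

Let $\gamma$ and $\gamma'$ be disjoint closed curves in $\R^3$. Our curves are
regular and $C^1$, but they need not be embedded. Write $x$, $\tau$ and $ds$ for
the position, unit tangent and arclength of $\gamma$, and $y$, $v$ and $ds'$ for
those of $\gamma'$. The \emph{M\"obius cross energy} of the pair is
$$E(\gamma,\gamma') = \oint_{\gamma'}\oint_\gamma \frac{ds\,ds'}{|x-y|^2}.$$
Freedman, He and Wang \cite{FHW} showed that it is invariant under M\"obius
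transformations. The linking number is given by the Gauss integral
\begin{equation}\label{e:gauss}
\lk(\gamma,\gamma') = \frac1{4\pi}\oint_{\gamma'}\oint_\gamma
  \frac{\det(x-y,\tau,v)}{|x-y|^3}\,ds\,ds',
\end{equation}
and comparing the integrands shows that
\begin{equation}\label{e:4pi}
E(\gamma,\gamma') \ge 4\pi\,|\lk(\gamma,\gamma')|.
\end{equation}

The standard Hopf link is the stereographic image of two orthogonal great
circles in $S^3$. Its energy is $2\pi^2$. Freedman, He and Wang conjectured that
no non-split link has less energy. This was proved by Agol, Marques and Neves
\cite{AMN}, using the following theorem and a reduction due to He \cite{He}.

\begin{theorem}[Agol, Marques, Neves]\label{th:amn}
If two disjoint, rectifiable closed curves have linking number $\pm1$, then
their cross energy is at least $2\pi^2$.
\end{theorem}

The resulting bound for non-split links does not grow with the linking number.
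As far as we know, \eqref{e:4pi} has remained the best published bound whenever
$|\lk| \ge 2$. If the two circles of the Hopf link are traversed $p$ and $q$
times, then $|\lk| = pq$ and $E = 2\pi^2pq$. This suggests a common refinement
of \eqref{e:4pi} and Theorem~\ref{th:amn}.

\begin{conjecture}\label{c:sharp}
Every pair of disjoint closed curves satisfies
$E(\gamma,\gamma') \ge 2\pi^2\,|\lk(\gamma,\gamma')|$.
\end{conjecture}

The best constant therefore lies between $4\pi = 12.56\ldots$ and
$2\pi^2 = 19.73\ldots$. There is a reason to suspect the lower value: $4\pi$ is
the best that any linking kernel can give (Proposition~\ref{p:linear}). In this
article we rule that value out.

\begin{theorem}[Main theorem]\label{th:main}
Every pair of disjoint closed curves in $\R^3$ satisfies
$$E(\gamma,\gamma') \ge 13.38\,|\lk(\gamma,\gamma')|.$$
\end{theorem}

This falls well short of Conjecture~\ref{c:sharp}, which we leave open. The
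proof is elementary and does not use Theorem~\ref{th:amn}. It constructs a
closed $1$-form $\omega$ on the complement of $\gamma$, whose periods are
proportional to linking numbers, and bounds its length pointwise. Unlike the
Gauss form, $\omega$ is not linear in $\gamma$.

We can prove sharp inequalities in two related settings. The first follows from
Theorem~\ref{th:amn} by a reflection argument.

\begin{theorem}\label{th:sphere}
If $\gamma$ is a simple closed curve on a round sphere or a plane, then
Conjecture~\ref{c:sharp} holds for every $\gamma'$.
\end{theorem}

In the second, both curves are arbitrary but the exponent changes. For disjoint
closed curves in the unit sphere $S^3 \subset \R^4$, let
$$E_p(\gamma,\gamma') = \oint_{\gamma'}\oint_\gamma \frac{ds\,ds'}{|x-y|^p},$$
where $|x-y|$ is the distance in $\R^4$. Thus $E_2$ is the M\"obius cross
energy.

\begin{theorem}\label{th:pi}
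Every pair of disjoint closed curves in $S^3$ satisfies
$$E_\pi(\gamma,\gamma') \ge 4\pi^2\,2^{-\pi/2}\,|\lk(\gamma,\gamma')|.$$
Equality holds if and only if $\gamma$ and $\gamma'$ are monotone covers of two
orthogonal great circles.
\end{theorem}

Bounding a positive double integral by a topologically invariant one is a
calibration argument in two variables. H\'elein \cite{Helein} used such an
argument for the planar isoperimetric inequality. Kuperberg \cite{Kuperberg}
used an invariant linking form in this way to bound the Mahler volume. Our proof
of Theorem~\ref{th:pi} applies his method to the linking form on $S^3$ found by
DeTurck and Gluck \cite{DG}, in the form given in \cite{Kuperberg}. The
correction term in Theorem~\ref{th:main} is built from barycenters of measures
seen from points of hyperbolic space, a device familiar from the work of Douady
and Earle \cite{DE}.

\section{A review}\label{s:review}

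In this section we explain why a nonlinear argument is needed, and we rewrite
the Gauss integral as an integral over scales. Throughout, $r = |x-y|$.

A \emph{linking kernel} is a family of bilinear forms $K_{x,y}$ on $\R^3$,
continuous for $x \ne y$, such that
$$\lk(\gamma,\gamma') = \oint_{\gamma'}\oint_\gamma K_{x,y}(\tau,v)\,ds\,ds'$$
for all pairs of disjoint closed curves. If $\|K_{x,y}\| \le C/r^2$, then
$E \ge |\lk|/C$. The following proposition is not used later, but it shows that
this method stops at \eqref{e:4pi}.

\begin{proposition}\label{p:linear}
If a linking kernel satisfies $\|K_{x,y}\| \le C/r^2$, then $C \ge 1/4\pi$.
\end{proposition}

\begin{proof}
Convolve two disjoint closed curves with smooth bump functions of unit mass, so
narrow that the supports remain disjoint. A linking kernel pairs the two
resulting vector fields to give the linking number. Consider all measurable
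kernels with this property that are bounded by $C/r^2$. They form a non-empty
convex set, which is weak-$*$ compact after multiplication by $r^2$. The group
of orientation-preserving similarities acts on this set and is amenable, so it
has a fixed point.

With $e = (x-y)/r$, an invariant kernel has the form
$$r^2K_{x,y}(\tau,v) = a\det(e,\tau,v) + b\,(e\cdot\tau)(e\cdot v)
  + c\,\tau\cdot v$$
for constants $a$, $b$ and $c$. It is continuous, so it is a linking kernel.
Reflecting a link negates both its linking number and the integral of the first
term, and it preserves the other two integrals. Hence $a = 1/4\pi$ by
\eqref{e:gauss}. Evaluating $K$ when $e$, $\tau$ and $v$ are orthonormal gives
$C \ge a$.
\end{proof}

Now fix $\gamma$. For $y \notin \gamma$, let
$$\rho(y) = \oint_\gamma \frac{ds}{r^2},
\qquad\text{so that}\qquad E = \oint_{\gamma'}\rho\,ds'.$$
Given a scale $t>0$ and a point $x \in \gamma$, put
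$$R^2 = r^2+t^2, \qquad \xi = \frac{2t(x-y)}{R^2}, \qquad
\eta = \frac{2t^2}{R^2}, \qquad z = 1-\eta.$$
Then $(\xi,z)$ is a unit vector in $\R^4$. It is the direction in which $x$ is
seen from the point $(y,t)$ of the upper half-space model of $H^4$. We write
$$\sigma = |\xi| = \sqrt{1-z^2}, \qquad J = \xi\times\tau.$$
For each $(y,t)$, define a mass and an average over $\gamma$ by
$$\mu = \oint_\gamma \frac{t\,ds}{R^4}, \qquad
\av{F} = \frac1\mu\oint_\gamma F\,\frac{t\,ds}{R^4}.$$
Two averages will be used constantly:
$$m = \av{\xi}, \qquad A = \av{J}.$$

\begin{lemma}\label{l:scale}
For every continuous function $\phi$ on $[-1,1]$,
\begin{equation}\label{e:budget}
\int_0^\infty \mu\,\av{\phi(z)}\,dt = \frac{\rho(y)}4\int_{-1}^1\phi(z)\,dz.
\end{equation}
Moreover,
\begin{equation}\label{e:period}
\oint_{\gamma'}\int_0^\infty \mu\,A\cdot v\,dt\,ds'
  = \frac{\pi^2}2\lk(\gamma,\gamma').
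\end{equation}
\end{lemma}

\begin{proof}
For fixed $x$ and $y$, the variable $z$ decreases from $1$ to $-1$ as $t$
increases, and
$$\frac{t\,dt}{R^4} = -\frac{dz}{4r^2}.$$
This proves \eqref{e:budget}. Since $J = \sqrt{1-z^2}\,(x-y)\times\tau/r$, the
same substitution gives
$$\int_0^\infty \mu A\,dt = \frac\pi8\oint_\gamma\frac{(x-y)\times\tau}{r^3}\,ds.$$
Now \eqref{e:period} follows from \eqref{e:gauss}.
\end{proof}

In this notation, \eqref{e:4pi} comes from the estimate
$A\cdot v \le \av\sigma$, together with the fact that $\sigma$ has mean $\pi/4$
over $z \in [-1,1]$. Our goal is to lower that mean.

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

The Gauss estimate is tight at a point $y$ only when $\gamma$ circles around $y$
in the plane orthogonal to $v$. In that situation $A$ is normal to the plane and
$m$ lies in it, so $A\cdot m = 0$. If $y$ moves in the direction $A$, then the
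plane is left behind and $A\cdot m$ becomes negative. Adding a multiple of the
derivative of $A\cdot m$ therefore lowers the integrand where it is largest. It
does not change any period.

Accordingly, let
$$f(y) = \int_0^\infty t\,\mu\,A\cdot m\,dt, \qquad
\omega(y) = \int_0^\infty \mu A\,dt + \frac1{14}\nabla f(y).$$
The first integral converges because $|A\cdot m| \le 1$, and $\mu$ is $O(t)$ as
$t \to 0$ and $O(t^{-3})$ as $t\to\infty$. These bounds are locally uniform in
$y$.

Fix a unit vector $v$, and define three functions on $\gamma$ by
$$g = J\cdot v, \qquad h = \xi\cdot v, \qquad k = \xi\cdot\tau.$$

\begin{lemma}\label{l:deriv}
The function $f$ is $C^1$ on the complement of $\gamma$, and
$$\nabla f\cdot v = \int_0^\infty \mu\,\bigl(-\av\eta\av g + T + T'\bigr)\,dt,$$
where
\begin{align*}
T &= 3\av{h\,(m\cdot J + A\cdot\xi)} - 2\av h\,A\cdot m, \\
T' &= -3\av{k\;m\cdot(v\times\xi)}.
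\end{align*}
\end{lemma}

\begin{proof}
Let $D$ be $t$ times the derivative with respect to $y$ in the direction $v$.
Then
$$DR^2 = -hR^2, \qquad D\xi = -\eta v + h\xi.$$
It follows that
\begin{align*}
D\mu &= 2\mu\av h, \\
D(\mu m) &= \mu\av{3h\xi - \eta v}, \\
D(\mu A) &= \mu\av{3hJ - \eta\,v\times\tau}.
\end{align*}
Apply these to $\mu A\cdot m = (\mu A)\cdot(\mu m)/\mu$. The result is
\begin{equation}\label{e:D}
D(\mu A\cdot m) = \mu\bigl(-\av\eta\av g + T - m\cdot(v\times\av{\eta\tau})\bigr).
\end{equation}
Next we use the fact that $\gamma$ is closed. Since
$$t\,\frac{d}{ds}\bigl(R^{-4}\xi\bigr) = R^{-4}(\eta\tau - 3k\xi),$$
we have $\av{\eta\tau} = 3\av{k\xi}$. So the last term in the parentheses in
\eqref{e:D} is $T'$. Finally, \eqref{e:D} is bounded by a constant times $\mu$,
which justifies differentiation under the integral sign.
\end{proof}

The terms $T$ and $T'$ are errors, which must be paid for by the loss in the
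Gauss estimate. To measure that loss, choose at each point of $\gamma$ a unit
vector $n \perp \xi$ with $J = |J|n$. Let $b$ be the angle between $n$ and $v$,
and put
$$Q = \av{\sigma^2\sin^2 b}, \qquad S = \av{\sigma^2}^{1/2}.$$
For a scalar or vector function $F$ on $\gamma$, we abbreviate
$$\bar F = \av F, \qquad \tilde F = F - \bar F, \qquad
\|F\| = \av{|F|^2}^{1/2}.$$

\begin{lemma}\label{l:errors}
We have
\begin{align}
\bar g &\le \bar\sigma - \tfrac12\bigl(Q + \|k\|^2\bigr), \label{e:slack}\\
T &\le \tfrac{63}{10}\,SQ, \label{e:T}\\
T' &\le \tfrac32\,S^2\|k\|. \label{e:Tprime}
\end{align}
\end{lemma}

\begin{proof}
Since $|J|^2+k^2 = \sigma^2$, we can write $|J| = \sigma\cos a$ and
$|k| = \sigma\sin a$. Then $g = \sigma\cos a\cos b$. Because $\sigma \le 1$,
$$\sigma - g \ge \frac\sigma2\bigl(\sin^2a+\sin^2b\bigr)
  \ge \frac12\bigl(k^2+\sigma^2\sin^2b\bigr).$$
This proves \eqref{e:slack}.

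Split $\xi$ and $J$ into their components along $v$ and orthogonal to it:
$$\xi = hv + w, \qquad J = gv + u.$$
We have $|u| \le \sigma\sin b$. Since $\xi\perp n$, we also have
$|h| = |\xi\cdot(v - n\cos b)| \le \sigma\sin b$. Therefore
\begin{equation}\label{e:norms}
\|h\|^2 \le Q, \qquad \|u\|^2 \le Q, \qquad \|w\| \le S, \qquad |\bar g| \le S.
\end{equation}
In components,
$$T = \bar g\bigl(3\av{h^2} - 2\bar h^2\bigr) + 3\bar h\av{hg}
  + 3\,\bar w\cdot\av{hu} + 3\,\bar u\cdot\av{hw} - 2\bar h\;\bar u\cdot\bar w.$$
The relation $\xi\cdot J = 0$ says that $hg = -u\cdot w$. Substituting this, and
separating each function into its mean and its fluctuation, we obtain
\begin{equation}\label{e:Tsplit}
T = \bar g\bigl(3\|\tilde h\|^2 + \bar h^2\bigr)
  + \bar h\bigl(\bar u\cdot\bar w - 3\av{\tilde u\cdot\tilde w}\bigr)
  + 3\av{\tilde h\,(\bar u\cdot\tilde w + \bar w\cdot\tilde u)}.
\end{equation}

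Choose $c \in [0,1]$ and $\alpha,\beta\in[0,\pi/2]$ such that
$$|\bar h| = c\|h\|, \qquad |\bar w| = \|w\|\cos\alpha, \qquad
|\bar u| = \|u\|\cos\beta.$$
Then $\|\tilde h\| = \sqrt{1-c^2}\,\|h\|$, $\|\tilde w\| = \|w\|\sin\alpha$ and
$\|\tilde u\| = \|u\|\sin\beta$. By \eqref{e:norms}, \eqref{e:Tsplit} and the
Cauchy--Schwarz inequality,
$$T \le SQ\Bigl[3-2c^2 + c(\cos\alpha\cos\beta+3\sin\alpha\sin\beta)
  + 3\sqrt{1-c^2}\,\sin(\alpha+\beta)\Bigr].$$
Now
$$\cos\alpha\cos\beta+3\sin\alpha\sin\beta
  = 2\cos(\alpha-\beta)-\cos(\alpha+\beta) \le 2-\cos(\alpha+\beta).$$
So the bracket is at most
$$3 - 2c^2 + 2c + \sqrt{9-8c^2} \le 6 + 2c - \frac{10}3c^2 \le \frac{63}{10}.$$
This proves \eqref{e:T}.

Lastly,
$$m\cdot(v\times\xi) = \bar w\cdot(v\times w) = \bar w\cdot(v\times\tilde w).$$
Hence $T' \le 3\|k\|\,|\bar w|\,\|\tilde w\| \le \frac32\|k\|\,\|w\|^2$, which
proves \eqref{e:Tprime}.
\end{proof}

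By Lemma~\ref{l:deriv},
\begin{equation}\label{e:omega}
\omega\cdot v = \int_0^\infty\mu\,\Phi\,dt, \qquad
\Phi = \theta\bar g + \frac{T+T'}{14}, \qquad \theta = 1-\frac{\bar\eta}{14}.
\end{equation}
The quantity $\Phi$ is nonlinear in the averages. The next lemma bounds it by a
single average, to which \eqref{e:budget} applies.

\begin{lemma}\label{l:phi}
For all $y$, $t$ and $v$, we have $\Phi \le \av{\phi(z)}$, where
$$\phi(z) = \frac{13}{14}\sigma + \frac{\pi z}{56}
  + \frac5{112}\Bigl(\frac{2z}5+\sigma-\frac\pi4\Bigr)^2 + \frac3{448}\sigma^4$$
and $\sigma = \sqrt{1-z^2}$.
\end{lemma}

\begin{proof}
Since $0 \le \bar\eta \le 2$, we have $6/7 \le \theta \le 1$. By
Lemma~\ref{l:errors},
\begin{equation}\label{e:three}
\Phi \le \theta\bar\sigma + \Bigl(\frac9{20}S - \frac\theta2\Bigr)Q
  + \Bigl(\frac3{28}S^2\|k\| - \frac\theta2\|k\|^2\Bigr).
\end{equation}
We treat the three terms in turn.

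Because $\bar\eta = 1-\bar z$, the first term equals
$$\frac{13}{14}\bar\sigma + \frac{\pi\bar z}{56}
  + \frac1{14}\,\bar z\Bigl(\bar\sigma-\frac\pi4\Bigr).$$
The inequality $XY \le \frac58(\frac25X+Y)^2$ and Jensen's inequality give
$$\bar z\Bigl(\bar\sigma-\frac\pi4\Bigr)
  \le \frac58\Bigl\langle\Bigl(\frac{2z}5+\sigma-\frac\pi4\Bigr)^2\Bigr\rangle.$$
This accounts for the first three terms of $\phi$.

The second term of \eqref{e:three} is not positive. Indeed,
$S^2 = 1-\av{z^2} \le 1-\bar z^2$, so
$$\frac{63}5S + \bar\eta \le \frac{63}5\sqrt{1-\bar z^2} - \bar z + 1
  \le 1+\sqrt{\Bigl(\frac{63}5\Bigr)^2+1} < 14.$$
After division by $28$, this says that $9S/20 < \theta/2$.

Maximizing the third term over $\|k\|$ bounds it by
$$\frac1{2\theta}\Bigl(\frac3{28}\Bigr)^2S^4 \le \frac3{448}S^4
  \le \frac3{448}\av{\sigma^4}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
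Over $z\in[-1,1]$, the means of $\sigma$, $\sigma^2$, $\sigma^4$ and $z^2$ are
$\pi/4$, $2/3$, $8/15$ and $1/3$, and odd functions have mean zero. Therefore
$$\frac12\int_{-1}^1\phi\,dz
  = \frac{13\pi}{56} + \frac5{112}\Bigl(\frac{18}{25}-\frac{\pi^2}{16}\Bigr)
  + \frac1{280} = 0.73747\ldots < 0.7375.$$
By \eqref{e:omega}, Lemma~\ref{l:phi} and \eqref{e:budget},
$$\omega(y)\cdot v \le \frac{0.7375}2\,\rho(y)$$
for every $y\notin\gamma$ and every unit vector $v$.

Integrate this inequality along $\gamma'$. The gradient of $f$ contributes
nothing, so \eqref{e:period} gives
$$\pi^2\lk(\gamma,\gamma') \le 0.7375\,E(\gamma,\gamma').$$
Reversing $\gamma'$ gives the same bound for $-\lk(\gamma,\gamma')$. Since
$\pi^2/0.7375 > 13.38$, the theorem follows.
\end{proof}

\section{Two sharp inequalities}\label{s:sharp}

We begin with the case of a spherical component. Here $\gamma$ bounds two
disjoint surfaces, and $\gamma'$ must travel repeatedly from one to the other.

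\begin{proof}[Proof of Theorem~\ref{th:sphere}]
After a M\"obius transformation, we can suppose that $\gamma$ lies in a plane
$\Pi$. Let $\Omega$ and $\Omega'$ be the bounded and unbounded components of
$\Pi\setminus\gamma$. Define a continuous map
$\vartheta:\R^3\setminus\gamma\to\R/2\pi\mathbb Z$ by
$$\vartheta(y) = \pm\pi\,\frac{d(y,\Omega')}{d(y,\Omega)+d(y,\Omega')},$$
where the sign records the side of $\Pi$ that contains $y$. It equals $0$
exactly on $\Omega'$ and $\pi$ exactly on $\Omega$. Its degree on a closed curve
is the linking number with $\gamma$, up to sign.

Let $\ell = |\lk(\gamma,\gamma')|$. A lift of $\vartheta$ changes by
$\pm2\pi\ell$ along $\gamma'$. Hence $\gamma'$ contains $2\ell$ parameter arcs
with disjoint interiors, each of which joins $\Omega$ to $\Omega'$ within one
closed half-space. Such an arc $\delta$, together with its mirror image in
$\Pi$, forms a closed curve that links $\gamma$ once. The function $\rho$ is
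symmetric under the reflection, so Theorem~\ref{th:amn} gives
$$2\int_\delta\rho\,ds' \ge 2\pi^2.$$
Summing over the $2\ell$ arcs yields $E \ge 2\pi^2\ell$.
\end{proof}

For Theorem~\ref{th:pi}, a fixed kernel is enough. Let $\alpha$ be the spherical
distance between $x,y\in S^3$. With suitable orientation conventions, the
invariant linking formula \cite{DG}, \cite[\S4]{Kuperberg} is
\begin{equation}\label{e:s3}
\lk(\gamma,\gamma') = \frac1{4\pi^2}\oint_{\gamma'}\oint_\gamma
  \frac{(\pi-\alpha)\cos\alpha+\sin\alpha}{\sin^3\alpha}\,
  \det(x,y,\tau,v)\,ds\,ds'.
\end{equation}
The determinant is at most $\sin\alpha$ in absolute value. The exponent $\pi$ is
the one for which the resulting bound is tangent to a power of $|x-y|$ at
$\alpha=\pi/2$.

\begin{lemma}\label{l:tangent}
For $0<\alpha\le\pi$,
$$\frac{(\pi-\alpha)\cos\alpha+\sin\alpha}{\sin^2\alpha}
  \le (1-\cos\alpha)^{-\pi/2},$$
with equality only when $\alpha=\pi/2$. At $\alpha=\pi$, the left side is
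understood as its limit, which is $0$.
\end{lemma}

\begin{proof}
Put $\beta=\pi-\alpha$ and $q=1+\cos\beta$. We must show that
$$G(\beta) = q^{-\pi/2}\sin^2\beta - \sin\beta + \beta\cos\beta$$
is positive on $(0,\pi)$ except at $\pi/2$. We have $G(0)=G(\pi/2)=0$, and
$$G'(\beta) = \Psi(\beta)\sin\beta, \qquad
\Psi(\beta) = (\pi-2)q^{-\pi/2} + \Bigl(2-\frac\pi2\Bigr)q^{1-\pi/2} - \beta.$$
The function $\log q$ is strictly concave in $\beta$, so $\Psi$ is strictly
convex. Also $\Psi(0)>0$, $\Psi(\pi/2)=0$, and
$$\Psi'(\pi/2) = (\pi-2)\frac\pi2
  + \Bigl(2-\frac\pi2\Bigr)\Bigl(\frac\pi2-1\Bigr) - 1 > 0.$$
Thus $\Psi$ has exactly one zero in $(0,\pi/2)$, and it is positive beyond
$\pi/2$. So $G$ rises from $0$, falls back to $0$ at $\pi/2$, and then rises
again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pi}]
Since $|x-y|^2 = 2(1-\cos\alpha)$, formula \eqref{e:s3} and
Lemma~\ref{l:tangent} give $4\pi^2|\lk| \le 2^{\pi/2}E_\pi$.

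If equality holds, then $x\perp y$ for all $x\in\gamma$ and $y\in\gamma'$. The
two curves then span orthogonal subspaces of $\R^4$, each of dimension at least
$2$. So they lie on orthogonal great circles, and being regular, they cover
these circles monotonically. Conversely, covers of degrees $p$ and $q$ have
$|\lk| = pq$ and $E_\pi = 4\pi^2\,2^{-\pi/2}pq$.
\end{proof}

Larger exponents follow under a condition on the centers of mass. The condition
holds, for example, if either curve is centrally symmetric.

\begin{corollary}
If $p\ge\pi$ and
$\bigl(\oint_\gamma x\,ds\bigr)\cdot\bigl(\oint_{\gamma'}y\,ds'\bigr)\ge0$, then
$$E_p(\gamma,\gamma') \ge 4\pi^2\,2^{-p/2}\,|\lk(\gamma,\gamma')|.$$
\end{corollary}

\begin{proof}
Let $q = 1-x\cdot y$ and $\epsilon = (p-\pi)/2$. For all $q>0$,
$$q^{-p/2} \ge q^{-\pi/2}(1-\epsilon\log q) \ge q^{-\pi/2}+\epsilon(1-q).$$
Integrating gives $2^{p/2}E_p \ge 2^{\pi/2}E_\pi$. Now apply
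Theorem~\ref{th:pi}.
\end{proof}

\section{Open problems}

\subsection{The constant}

The main question is Conjecture~\ref{c:sharp}. The best constant is now known to
lie between $13.38$ and $2\pi^2$. We have not optimized the weight $R^{-4}$ or
the form of the correction $f$, and small gains are likely from either change.

A sharp proof would need more. If $\gamma$ is a line, then the Gauss form is
already optimal, and our $f$ vanishes. If $\gamma$ is a round circle, then a
sharp form must be a multiple of the differential of the angle between spheres
through $\gamma$. The form $\omega$ only moves the Gauss form part of the way in
that direction.

We also do not know for which exponents $p$ the Hopf link minimizes $E_p/|\lk|$
in $S^3$. Theorem~\ref{th:pi} shows that $p=\pi$ is one of them, and
Conjecture~\ref{c:sharp} asserts that $p=2$ is another.

\subsection{Other bilinear bounds}

The energy and the linking number are both bilinear in the two curves. A linking
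kernel proves an inequality between them one pair of points at a time. It does
not use the fact that the pairs $(x,y)$ fill out a product. The quantity
$A\cdot m$ uses this fact, since it couples two points of $\gamma$ to one point
of $\gamma'$.

The same distinction may matter elsewhere. Suppose that two curves of lengths
$L$ and $L'$ are at distance at least $1$. The Gauss integral gives
$LL' \ge 4\pi|\lk|$. Covers of two linked unit circles, in perpendicular planes
and each passing through the center of the other, have $LL' = 4\pi^2|\lk|$. We
ask whether $4\pi^2$ is the best constant.

\end{document}
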